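# Tight query complexity of PageRank estimation in undirected graphs at every accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertram and Jensen determined the complexity of the single-pair, single-source, single-target and single-node PageRank problems on undirected graphs, for constant relative error and up to polylogarithmic factors. We determine the query complexity of all four problems up to constant factors, jointly in the graph size, the threshold and the relative error ε. The result covers all eight of their access models, in the worst case and on average. It gives polynomially faster algorithms and polynomially stronger lower bounds, and it separates access models that are equivalent at constant accuracy.

## 1. Introduction

### 1.1 Setting

Let $G$ be a simple undirected graph with $n$ vertices and at most $m$ edges. The algorithm knows $n$ and $m$, where $n\le m\le n^2$. Put $d=m/n$, and write $d_v$ for the degree of $v$.

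Fix $\alpha\in(0,1)$. A discounted walk stops with probability $\alpha$ at each step and otherwise moves to a uniformly random neighbor. Let $\pi(s,t)$ be the probability that a walk from $s$ stops at $t$, and let $\pi(t)=\frac1n\sum_s\pi(s,t)$. A walk at an isolated vertex stays there; such inputs are trivial.

The algorithm may ask for the degree or the $i$-th neighbor of any vertex it has seen. As in [1], it may also have any subset of the following queries:

- $\mathsf J$ returns a uniformly random vertex.
- $\mathsf S$ returns the $i$-th neighbor in order of increasing degree, with ties in an arbitrary fixed order.
- $\mathsf A$ tests whether two seen vertices are adjacent.

The *pair*, *source* and *target* problems ask for $\pi(s,t)$, $\pi(s,\cdot)$ and $\pi(\cdot,t)$, respectively. Unlisted entries count as zero. Each entry must satisfy, with probability at least $9/10$,
$$|\hat\pi(s,t)-\pi(s,t)|\le\varepsilon\max\{\pi(s,t),\delta\}.$$
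Taking $\delta=1$ gives absolute error $\varepsilon$. The *node* problem asks for $\pi(t)$ within relative error $\varepsilon$, with the same probability.

Cost is the expected number of queries. In the *average case*, the graph is worst-case and the cost is averaged over the input vertices. Correctness is always required on every input. Implicit constants depend only on $\alpha$.

### 1.2 Previous results

Bertram and Jensen [1] gave bounds for all these problems that are tight up to polylogarithmic factors when $\varepsilon$ is constant. Their work follows the directed classification in [2].

Write $\eta=\varepsilon\delta$. For general $\varepsilon$, the following upper bounds were known.

- **Source:** $O(1/(\varepsilon^2\delta))$ by Monte Carlo [3], and $\tilde O(\sqrt{d_{\max}}/\eta)$ [4].
- **Pair:** $O(\sqrt{d_t/\delta}/\varepsilon)$ by bidirectional estimation [5]. Bidirectional bounds with exponent $2/3$ in the absolute error appear in [6].
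- **Target:** $O(d_t/\eta)$ by backward push [7]. With $\mathsf S$, the average cost is $\tilde O(\min\{1/(\varepsilon^2\delta),\sqrt d/\eta\})$ [8].
- **Node:** $O(\min\{d_t,\sqrt m\}/\varepsilon^2)$ [9].

The randomized algorithms of [1] extend by replacing $\delta$ with $\varepsilon^2\delta$, or by paying a factor $\varepsilon^{-2}$ for the node problem. Their lower bounds extend only by replacing $\delta$ with $\varepsilon\delta$, and their node lower bounds do not grow as $\varepsilon$ decreases. This leaves polynomial gaps.

Other recent work addresses different questions. The lower bounds of [10] concern directed graphs and simultaneous accuracy of all entries. The instance-optimality result of [11] concerns directed graphs and constant $\varepsilon$. The papers [12, 13] improve the dependence on $\alpha$.

### 1.3 The result

Define
$$\Lambda=\frac1\eta+\frac{\min\{\delta,1/n\}}{\eta^2},\qquad
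D=\begin{cases}\sqrt m&\text{in the worst case},\\ d&\text{in the average case},\end{cases}$$
$$H=\min\Big\{\frac D{\varepsilon^2},\ \frac{\sqrt{nD}}\varepsilon,\ \frac{\sqrt n}{\varepsilon^2},\ \Big(\frac n{\varepsilon^2}\Big)^{2/3}\Big\}.$$

**Theorem.** There is $\varepsilon_0=\varepsilon_0(\alpha)>0$ such that, for all $0<\varepsilon\le\varepsilon_0$ and $0<\delta\le1$, the query complexity is $\Theta(\min\{m,\text{entry}\})$, with the following entries.

| Row | Problem | Case | Extra queries | Entry |
|---|---|---|---|---|
| 1 | pair | worst | any | $\min\{1/(\varepsilon^2\delta),\ \sqrt{n/\delta}/\varepsilon,\ (n/\eta)^{2/3}\}$ |
| 2 | pair | average | both $\mathsf S,\mathsf A$ | $\min\{\sqrt{d\Lambda},\ \Lambda^{2/3}\}$ |
| 3 | pair | average | not both $\mathsf S,\mathsf A$ | $\min\{\Lambda,\ \sqrt{d\Lambda},\ \Lambda^{2/3}+d\}$ |
| 4 | source | both | any | $\min\{1/(\varepsilon^2\delta),\ \sqrt n/\eta\}$ |
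| 5 | target | worst | no $\mathsf J$, no $\mathsf S$ | $n/\eta$ |
| 6 | target | worst | $\mathsf J$ or $\mathsf S$ | $n\min\{1/(\varepsilon\sqrt\delta),\ \eta^{-2/3}\}$ |
| 7 | target | average | no $\mathsf J$, no $\mathsf S$ | $\min\{d/\eta,\ \eta^{-2}+d\}$ |
| 8 | target | average | $\mathsf J$, no $\mathsf S$ | $d+\min\{d/\eta,\ \eta^{-2},\ \sqrt{m\Lambda},\ (n\Lambda)^{2/3}\}$ |
| 9 | target | average | $\mathsf S$ | $\min\{1/(\varepsilon^2\delta),\ \sqrt d/\eta,\ \eta^{-4/3}\}$ |
| 10 | node | both | no $\mathsf J$, no $\mathsf S$ | $D/\varepsilon^2$ |
| 11 | node | both | $\mathsf S$, no $\mathsf J$ | $\min\{D/\varepsilon^2,\ \sqrt{nD}/\varepsilon\}$ |
| 12 | node | both | all three | $H$ |
| 13 | node | worst | $\mathsf J$, not both $\mathsf S,\mathsf A$ | $H+\min\{n,\sqrt m/\varepsilon\}$ |
| 14 | node | average | $\mathsf J$, not both $\mathsf S,\mathsf A$ | $H+d$ |

For constant $\varepsilon$, this is the table of [1] with no logarithmic factors in the query bounds. For smaller $\varepsilon$, its consequences include the following.

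- With $\mathsf S$, absolute error $\eta$ for an average target costs $O(\eta^{-4/3})$, regardless of the graph. On dense graphs with $\eta=n^{-1/2}$, the complexity is $\Theta(n^{2/3})$. The previous bounds were $\Omega(n^{1/2})$ and $\tilde O(n)$.
- On dense graphs with $\varepsilon=n^{-1/2}$, the worst-case node problem costs $\Theta(n^2)$ with no extra query, $\Theta(n^{3/2})$ with $\mathsf S$, and $\Theta(n^{4/3})$ with $\mathsf J$. At constant accuracy, all three cost $\Theta(n)$.
- The average pair problem is governed by $\Lambda$ in place of $1/(\varepsilon^2\delta)$. When $\eta\ge1/n$, we have $\Lambda=\Theta(1/\eta)$.

Rows 5 and 7 follow from [1] by rescaling. The upper bounds in rows 1, 4 and 10 are essentially known, and several other terms come from tuning known estimators. There are three main new ingredients:

- a logarithm-free variance bound for randomized push (Lemma 3);
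- a way to replace $\mathsf J$ by $\mathsf S$ in the node problem (§3.3(d));
- a lower-bound method that hides many edge switches at once (§4).

The table entries also bound running time, given unit-cost arithmetic, hashing and random sampling. The exception is the cap $m$. It is attained by reading the input's component, after which power iteration costs an extra logarithmic factor in time. We do not remove that factor.

## 2. Algorithmic tools

Let $\beta=1-\alpha$, let $P$ be the transition matrix of the simple random walk, and let $\Pi=\alpha(I-\beta P)^{-1}$. Its entries are $\pi(s,t)$, and they satisfy *reversibility*: $d_s\pi(s,t)=d_t\pi(t,s)$. Let $Z_s$ be the endpoint of a discounted walk from $s$. Sampling it takes expected constant time.

For a target $t$, put
$$y=\Pi e_t,\qquad f=f(t)=\|y\|_1=n\pi(t),\qquad w_t=\sum_{u\in N(t)}1/d_u.$$
The averages of $d_t$, $w_t$ and $f(t)$ over $t$ are at most $2d$, $1$ and $1$.

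The first lemma is standard sequential estimation, in the spirit of [14].

**Lemma 1.** Suppose we can sample $X\in[0,R]$, where $R$ is known and $\mu=\mathbb EX$ is unknown. With failure probability at most $1/100$, we can estimate $\mu$:

(a) within $\varepsilon\max\{\mu,\delta\}$, using $O(1+R\min\{R,\delta\}/\eta^2)$ samples;

(b) within the same error, using $O(1+R/\eta+R\min\{\mu,\delta\}/\eta^2)$ expected samples;

(c) within $\varepsilon\mu$, using $O(R/(\varepsilon^2\mu))$ expected samples, if $\mu>0$.

*Proof.* We have $\operatorname{Var}X\le R\mu$ and
$$\mu/\max\{\mu,\delta\}^2\le\min\{\mu,\delta\}/\delta^2.\tag{1}$$
By Chebyshev's inequality, $O(1+R\min\{\mu,\delta\}/\eta^2)$ samples suffice. This proves (a).

Convert each sample into a coin with success probability $X/R$, so that the overall success probability is $q=\mu/R$.

For (b), let $N$ be the time of the second success. Stop at $N'=\min\{N,\lceil R/\eta\rceil\}$ and put $\bar\mu=R/N'$. Since $\mathbb EN=2/q$, we have $\bar\mu\ge\mu/400$ except with probability $1/200$. Since $\mathbb E[1/(N-1)]=q$, we have $\mathbb E\bar\mu\le\mu+\eta$. Now average $\lceil CR\min\{\bar\mu,\delta\}/\eta^2\rceil$ fresh samples, for a large constant $C$.

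For (c), wait for $K=\lceil C/\varepsilon^2\rceil$ successes. The waiting time $N$ has mean $K/q$ and variance at most $K/q^2$. Output $RK/N$. ∎

The next lemma is the truncated backward push of [1].

**Lemma 2.** For every $\rho>0$, there are $p,r\ge0$ with
$$y=p+\Pi r,\qquad \|r\|_\infty\le2\rho.$$
After $O(1+\min\{d_t/\rho,\ w_t/\rho^2\})$ time, plus a scan of $N(t)$ if $\rho\le1$, their entries can be evaluated in constant time. With $\mathsf S$ and $\mathsf A$, the scan is unnecessary.

*Proof.* If $\rho>1$, take $p=0$ and $r=e_t$. Otherwise start with $p=\alpha e_t$ and $r=\beta Pe_t$. Write $r=r^0+r^1$, where $r^1$ is the part on neighbors of degree greater than $1/\rho$. Thus $r^1\le\rho$.

While some $v$ has $a=r^0(v)>\rho$, set $r^0(v)=0$, add $\alpha a$ to $p(v)$, and add $\beta aPe_v$ to $r^0$. The identity $\Pi e_v=\alpha e_v+\beta\Pi Pe_v$ shows that this preserves $y=p+\Pi r$.

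Such a push costs $O(d_v)$ and decreases $\sum_ud_ur^0(u)$ by at least $\alpha\rho d_v$. Initially this sum is at most the number of neighbors of degree at most $1/\rho$. That number is at most $\min\{d_t,w_t/\rho\}$.

With $\mathsf S$, those neighbors form a prefix of the sorted list. With $\mathsf A$, entries of $r^1$ can be evaluated on demand. ∎

The scan is always absorbed by the bound $O(1+d_t/\rho)$.

The next algorithm is the randomized push of [8]. The variance bound used in [1, 8] contains the number of rounds as a factor. We show that this factor is unnecessary.

**Lemma 3.** Assume $\mathsf S$. Let $r$ be as in Lemma 2, let $z=\Pi r$, and let $\tau>0$. Without the scan, and in additional expected time $O(1+\|z\|_1/\tau)$, we can compute $\hat z$ such that
$$\mathbb E(\hat z(s)-z(s))^2\le 2\tau z(s)/\alpha\qquad\text{for every }s.$$

*Proof.* To *round* a nonnegative vector $(a_u)$, draw one uniform $U\in(0,1)$. Replace each $a_u$ by $\max\{a_u,\tau\}$ if $a_u>U\tau$, and by zero otherwise. Rounding is unbiased. The covariance of coordinates $u,u'$ is at most $\tau\min\{a_u,a_{u'}\}$.

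Using independent roundings, define
$$R_0=r^0+\operatorname{round}(r^1),\qquad
R_{i+1}=\sum_v\operatorname{round}(\beta R_i(v)Pe_v),\qquad
\hat z=\alpha\sum_iR_i.$$
When $r=e_t$, take $r^0=e_t$ and $r^1=0$. Then $\mathbb ER_i=(\beta P)^ir$, so $\sum_i\mathbb ER_i=z/\alpha$.

Every vector being rounded is nonincreasing along a sorted adjacency list, or along a suffix of one. A rounding therefore costs $O(1)$ plus its number of nonzero outputs. Each such output is at least $\tau$, so their expected total number is at most $\|z\|_1/(\alpha\tau)$. The support of $r^0$ is paid for by Lemma 2. This proves the time bound and almost sure termination.

Put $\xi_0=R_0-r$ and $\xi_i=R_i-\beta PR_{i-1}$ for $i\ge1$. These are martingale differences, and $\hat z-z=\sum_i\Pi\xi_i$. The covariance bound gives
$$\sum_i\mathbb E[\xi_i(u)\xi_i(u')]\le\frac\tau\alpha\min\{z(u),z(u')\}.$$
Let $Z,Z'$ be independent copies of $Z_s$. Orthogonality and Fatou's lemma give
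$$\mathbb E(\hat z(s)-z(s))^2\le\frac\tau\alpha\,\mathbb E\min\{z(Z),z(Z')\}
=\frac\tau\alpha\int_0^\infty\Pr[z(Z)>\lambda]^2\,d\lambda.$$

We have $z(v)=\mathbb E\,r(Z_v)$ for every $v$. Apply the strong Markov property at the walk's first visit to $\{v:z(v)>\lambda\}$. It yields $z(s)\ge\lambda\Pr[z(Z)>\lambda]$. The integral is therefore at most
$$\int_0^\infty\min\{1,z(s)/\lambda\}^2\,d\lambda=2z(s).\qquad∎$$

## 3. Upper bounds

It suffices to attain each term of a minimum separately.

### 3.1 Pair and source

**Rows 1–3.** Apply Lemma 2. Then use Lemma 1 to estimate the expectation in
$$\pi(s,t)=p(s)+\mathbb E\,r(Z_s).$$

By Lemma 1(a), the worst-case cost is $O(1+n/\rho+\rho\min\{\rho,\delta\}/\eta^2)$. The choices $\rho=\varepsilon\sqrt{n\delta}$ and $\rho=(n\eta^2)^{1/3}$ give the last two terms of row 1. Sampling without pushing gives the first.

The average of $\min\{\pi(s,t),\delta\}$ over all pairs is at most $\min\{1/n,\delta\}$. By Lemma 1(b), the average cost is
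$$O(1+\min\{d/\rho,\rho^{-2}\}+\rho\Lambda),$$
plus the scan when it is needed. Choose $\rho=\sqrt{d/\Lambda}$ or $\rho=\Lambda^{-1/3}$. Without pushing, the average cost is $O(\Lambda)$. This proves rows 2 and 3.

**Row 4.** The empirical distribution of $O(1/(\varepsilon^2\delta))$ walks gives the first term.

For the second, put $\tau_i=\tau\beta^{i/2}$ and start from the row vector $R_0=e_s^\top$. In round $i\ge1$, each vertex $u$ computes $a=\beta R_{i-1}(u)/d_u$. If $a\ge\tau_i$, it sends $a$ to each neighbor. Otherwise it sends $\tau_i$ to each neighbor independently with probability $a/\tau_i$, locating the recipients by geometric skips. Let $R_i$ be the mass received. Output $\alpha\sum_iR_i$.

The expected cost is $O(1+\sum_i\beta^i/\tau_i)=O(1+1/\tau)$. The error vector is $\sum_{i\ge1}(R_i-\beta R_{i-1}P)\Pi$. Each message has conditional variance at most $\tau_i^2$. Hence the mean squared error at $t$ is at most
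$$\sum_i\tau_i^2\sum_vd_v\pi(v,t)^2\le d_t\sum_i\tau_i^2=O(n\tau^2),$$
using reversibility. Take $\tau$ to be a small constant times $\eta/\sqrt n$.

### 3.2 Target

**Push alone.** Output $p$ with $\rho=\eta/2$. This gives rows 5 and 7 and the first two terms of row 8.

**With $\mathsf J$.** Push once, make $5n$ jumps, and run the pair estimator from each distinct vertex found. A given vertex is missed with probability at most $e^{-5}$. The worst-case cost is
$$O(n/\rho+n+n\rho\min\{\rho,\delta\}/\eta^2).\tag{2}$$
Taking $\rho=\varepsilon\sqrt\delta$ or $\rho=\eta^{2/3}$ gives row 6.

For $\rho\ge\eta$ we have $\rho\Lambda\ge1$, so Lemma 1(b) gives average cost
$$O(d+\min\{d/\rho,\rho^{-2}\}+n\rho\Lambda).$$
Take $\rho=\sqrt{d/(n\Lambda)}$ or $\rho=(n\Lambda)^{-1/3}$. If the chosen value is below $\eta$, push alone already meets the required bound. This proves row 8.

**With $\mathsf S$.** Output $p+\hat z$ from Lemma 3, with $\tau$ a small constant times $\eta^2/\min\{\rho,\delta\}$. Since $z(s)\le\min\{2\rho,\pi(s,t)\}$, inequality (1) and Chebyshev's inequality give correctness.

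The bound $\|z\|_1\le2n\rho$ gives (2) again, and hence row 6. The bound $\|z\|_1\le f(t)$ gives average cost
$$O\big(1+\min\{d/\rho,\rho^{-2}\}+\min\{\rho,\delta\}/\eta^2\big).$$
The choices $\rho=1$, $\rho=\eta\sqrt d$ and $\rho=\eta^{2/3}$ prove row 9.

### 3.3 Node

We estimate $f$. It satisfies
$$f(t)=\alpha+\beta\sum_{u\in N(t)}f(u)/d_u.\tag{3}$$
Thus $f=\Omega(1+w_t)$. Cauchy–Schwarz gives $w_t\ge d_t^2/(2m)$, so
$$d_t/f=O(\min\{d_t,m/d_t\})=O(\kappa),\qquad\text{where }\kappa=\min\{d_t,\sqrt m\}.$$

Two of the algorithms below first compute a constant-factor estimate $\tilde f$ of $f$. We abort them at a large constant times their stated budget. This keeps their cost bounded when $\tilde f$ is wrong.

**(a) Any model** [9]. By reversibility, $f=\mathbb E[d_t/d_{Z_t}]$. Lemma 1(c) costs $O(\min\{d_t,m/d_t\}/\varepsilon^2)$. This gives $O(D/\varepsilon^2)$ in both cases.

**(b) With $\mathsf J$: cost $O(\sqrt n/\varepsilon^2)$ plus a scan** [1]. Let $N_0$ be the set of neighbors of $t$ of degree at most $\sqrt n$, and let $N_1=N(t)\setminus N_0$. Choose $u$ uniformly in $N_0$, and let $Z$ be the endpoint of a walk from a uniform vertex. By (3), the variable
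$$\alpha+\beta|N_0|/d_{Z_u}+\beta n\mathbf 1[Z\in N_1]/d_Z$$
has mean $f$. The middle term is omitted if $N_0$ is empty.

This variable is at most $1+|N_0|+\sqrt n=O(\sqrt n f)$, because $|N_0|\le\sqrt n\,w_t$. Apply Lemma 1(c). With $\mathsf S$ and $\mathsf A$, binary search and adjacency tests replace the scan.

**(c) With $\mathsf J$ and push.** With $Z$ as in (b), we have $f=\|p\|_1+\mathbb E[nr(Z)]$. One sample has variance at most $2n\rho f$, so $O(1+n\rho/(\varepsilon^2f))$ samples suffice.

Taking $\rho=\varepsilon\sqrt{d/n}$ and using $f\ge\alpha$ gives average cost $O(\sqrt{nd}/\varepsilon)$.

Alternatively, let $T=(n/\varepsilon^2)^{2/3}$. Obtain $\tilde f$ from (b) at constant accuracy, and take $\rho=\sqrt{\tilde f/T}$. Pushing costs $O(1+w_t/\rho^2)=O(T)$, and sampling costs $O(1+T/\sqrt f)=O(T)$. The total is $O(T)$, plus a scan unless both $\mathsf S$ and $\mathsf A$ are available.

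**(d) With $\mathsf S$: cost $O(\sqrt{n\kappa}/\varepsilon)$.** Put $T=\lceil C\sqrt{n\kappa}/\varepsilon\rceil$ for a large constant $C$, and obtain $\tilde f$ from (a).

Run Lemma 3 with $r=e_t$ and $\tau=\tilde f/T$, at cost $O(T)$. Let $W$ be the support of its output. If $s\notin W$, the error at $s$ equals $y(s)$. Therefore $y(s)\Pr[s\notin W]\le2\tau/\alpha$, and
$$\mathbb E\sum_{s\notin W}y(s)=O(nf/T).$$
We estimate the contributions from outside and inside $W$ separately, using $T$ fresh samples for each.

- *Outside $W$.* Sample $d_t\mathbf1[Z_t\notin W]/d_{Z_t}$. Given $W$, this has mean $\sum_{s\notin W}y(s)$ and is at most $d_t$. The average has mean squared error $O(nd_tf/T^2)$.
- *Inside $W$.* Apply Lemma 2 with $\rho=d_t/T$, at cost $O(T)$. Add $\sum_{s\in W}p(s)$ to the average of samples $|W|r(Z_s)$, where $s$ is uniform in $W$. The mean squared error is at most $2n\rho f/T=2nd_tf/T^2$. If $W$ is empty, this part is zero.

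Both errors are $O(\varepsilon^2f^2/C^2)$, so the algorithm is correct. Its cost is $O(\sqrt{nD}/\varepsilon)$ in both cases, using concavity for the average.

**Assembling rows 10–14.** Parts (a)–(d) directly give rows 10, 11, 12 and 14.

In row 13, the first two terms of $H$ are redundant. Indeed $D\ge\sqrt n$, and $\sqrt{nD}/\varepsilon$ is a weighted geometric mean of $m$ and $(n/\varepsilon^2)^{2/3}$. If $d_t\le\sqrt m/\varepsilon$, the scan is affordable, and we use (b) or (c). Otherwise $\sqrt m/\varepsilon<n$, and (a) costs $O(m/(d_t\varepsilon^2))=O(\sqrt m/\varepsilon)$.

## 4. A lower-bound method

The lower bounds of [1, 2] hide a single degree-preserving edge switch. We hide $k$ independent random choices, each of which changes the answer by at least $\theta$. Their combined fluctuation has order at least $\sqrt k\,\theta$.

### 4.1 Hidden coins

Let $e_1,\dots,e_k$ be independent positions, each uniform on a set of size at least $h$. Let $\sigma_1,\dots,\sigma_k$ be independent fair bits. A *probe* $(i,e)$ tells whether $e_i=e$ and, if so, reveals $\sigma_i$.

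**Lemma 4.** Suppose that changing any bit from 0 to 1 always increases $F(e,\sigma)$ by at least $\theta$. For any algorithm, the probability that it both uses at most $kh/100$ probes and estimates $F$ within $\sqrt k\,\theta/12$ is at most $0.58$.

*Proof.* Fix the algorithm's randomness and truncate it at $kh/100$ probes. At most $k/50$ indices receive more than $h/2$ probes. A probe at an unrevealed index with at most $h/2$ earlier probes succeeds with conditional probability at most $2/h$. The expected number of revealed bits is therefore at most $k/25$. With probability at least $0.92$, some $k'>k/2$ bits remain hidden.

Condition on such a transcript and on all positions. The hidden bits are still independent and fair. We use a chain argument, as in the Littlewood–Offord problem [15]. Generate the hidden bits by choosing a uniform ordering and an independent $j\sim\operatorname{Bin}(k',1/2)$, and setting the first $j$ bits to 1.

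For a fixed ordering, $F$ increases by at least $\theta$ with each increment of $j$. So at most $\lfloor\sqrt k/6\rfloor+1$ values of $j$ make the output accurate. Each value has probability at most $\min\{1/2,1/\sqrt{k'}\}$.

If $k<36$, their total probability is at most $1/2$. Otherwise it is at most $(\sqrt k/3)\sqrt{2/k}<1/2$. Adding $0.08$ proves the lemma. ∎

### 4.2 Switches

A *switch* replaces a source edge $uv$ and a target edge $u'v'$ by $uv'$ and $u'v$, reusing the same adjacency-list slots. It preserves degrees. It is *balanced* if $d_u=d_{u'}$ and $d_v=d_{v'}$. Balanced switches also keep sorted lists sorted.

Let $F=\sum_s\mu(s)\pi(s,t)$, where $\mu=e_s$ or $\mu=\mathbf1$. Thus $F$ is $\pi(s,t)$ or $f(t)$. Put $x=\Pi\phi$, where $\phi(v)=\mu(v)/d_v$. Reversibility gives $x(v)=(\mu^\top\Pi)(v)/d_v$.

The resolvent identity
$$\Pi_{\rm new}-\Pi_{\rm old}=\frac\beta\alpha\,\Pi_{\rm new}(P_{\rm new}-P_{\rm old})\Pi_{\rm old}$$
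shows that a set of edge-disjoint switches changes $F$ by exactly
$$\frac\beta\alpha\sum_{\text{switches}}\Big[(x_u-x_{u'})(y_{v'}-y_v)+(x_v-x_{v'})(y_{u'}-y_u)\Big].\tag{4}$$
Here $x$ is evaluated in the new graph and $y$ in the old graph. The identity also holds for multigraphs.

### 4.3 Random switching

Each construction has $g$ target units and at most $g$ source units. A *task* is a pair consisting of one unit of each kind. Every switchable edge has a *label*. For each task and label, the construction prescribes a set of switches among that task's edges with that label.

Partition the labels into *groups* of size $h\ge4(g-1)$. Independently for each group, do the following.

1. Assign a label of the group to every task. Choose uniformly among the assignments in which tasks sharing a unit get different labels.
2. Give each task an independent fair bit.
3. Perform the switches of a task's assigned label if its bit is 1.

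A query *touches* a label if it concerns an adjacency slot or vertex pair that a switch with that label can alter. In every construction below, each available query touches at most one label. Whenever $\mathsf S$ is available, all switches are balanced.

**Lemma 5.** Fix a task and $k$ groups. Suppose that turning on any one of their $k$ bits for this task always increases $F$ by at least $\theta$. Suppose also that
$$\sqrt k\,\theta\ge120\,\varepsilon\max\{\mathbb EF,\delta\},\tag{5}$$
where $\delta=0$ for the node problem. Then a correct algorithm makes $\Omega(kh)$ expected queries touching these groups.

*Proof.* By Markov's inequality, $F\le10\,\mathbb EF$ with probability at least $0.9$. So the algorithm's error is at most $\sqrt k\,\theta/12$ with probability at least $0.8$.

Condition on all variables except this task's labels and bits in these groups. The $k$ labels are independent, and each is uniform on at least $h-2(g-1)\ge h/2$ choices. A query touching these groups can be simulated with one probe. Other queries need none.

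By Lemma 4, averaged over the conditioning, the algorithm makes more than $kh/200$ such queries with probability at least $0.22$. ∎

### 4.4 Blocks

Let $L$ be a large integer depending only on $\alpha$. The *block* $K(a,b)$ is the complete bipartite graph whose *$a$-side* has $La$ vertices and whose *$b$-side* has $Lb$ vertices. Its *core* consists of vertices $u_1,\dots,u_a$ on the first side and $v_1,\dots,v_b$ on the second. Only core edges are switchable. In all constructions, at most a $1/L$ fraction of the edges at any vertex is switchable.

We use a maximum principle. Let $z=\Pi\phi$ with $\phi\ge0$. Suppose every vertex of a set $W$ has $\phi\le\phi_0$ and has at most a fraction $\lambda$ of its neighbors outside $W$. If $z\le z_0$ on those outside neighbors, then
$$\max_Wz\le\phi_0+\lambda z_0/\alpha.\tag{6}$$
This follows by evaluating $z=\alpha\phi+\beta Pz$ at a maximizer in $W$.

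**Lemma 6.** The following hold after any permitted switches, with constants independent of $L$.

(a) If all neighbors of $t$ have degree at least $\Delta$, then $\pi(v,t)\le1/(\alpha\Delta)$ for $v\ne t$. Also $\pi(t,t)\ge\alpha$.

(b) Let $t$ be a non-core vertex of a block $K$, on a side of size $Lb'$. Then $\pi(v,t)=\Theta(1/(Lb'))$ on $K\setminus\{t\}$, and $\pi(v,t)=O(1/(L^2b'))$ outside $K$.

*Proof.* For (a), apply (6) to $W=V\setminus\{t\}$. This also gives the upper bound inside $K$ in (b). Applying (6) to $W=V\setminus K$ with $\lambda=1/L$ then gives the bound outside $K$.

Every vertex on the side opposite to $t$ is adjacent to $t$, so its value is at least $\alpha\beta/(Lb')$. Every vertex on the same side as $t$ has at least half of its neighbors on the opposite side. This gives the lower bound. ∎

### 4.5 Conventions

Our graphs have $O(n)$ vertices and $O(m)$ edges, and are padded to a fixed number $\Theta(n)$ of vertices. Constant-factor changes to $n$ and $m$ change the claimed bounds only by constant factors. We may therefore assume that $n,m$ are powers of four and that $d_0\le d\le n$ for a large constant $d_0$.

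Let $Q$ denote the bound being proved, including the cap $m$. Let $T$ be the largest power of four not exceeding $cQ$. We first choose $L$ large, then $c$ small, and finally $\varepsilon_0$ small and $d_0$ large. Implicit constants in the constructions do not depend on $c$. All size parameters are powers of two, so the stated partitions exist.

For the average case, it suffices to bound the expected cost on the random graph for a constant fraction of inputs. A lower bound also holds in every model with fewer queries.

## 5. Lower bounds for rows 1–9

### 5.1 What we use from earlier work

Theorems 4.1.3, 4.1.4, 4.3.2, 4.3.5 and 4.3.6 of [1] give the following lower bounds. They hold for a sufficiently small constant relative error $c_0$ and threshold $\zeta$, and each is capped at $m$.

| Setting | Lower bound |
|---|---|
| Row 2 | $\min\{\sqrt{d/\zeta},\ \zeta^{-2/3}\}$ |
| Row 3 | $\min\{1/\zeta,\ \sqrt{d/\zeta},\ \zeta^{-2/3}+d\}$ |
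| Row 5 | $n/\zeta$ |
| Row 7 | $\min\{d/\zeta,\ \zeta^{-2}+d\}$ |
| Row 8 | $\min\{d/\zeta,\ \zeta^{-2}+d,\ \sqrt{m/\zeta},\ (n/\zeta)^{2/3}+d\}$ |

An $(\varepsilon,\delta)$-estimate is a $(c_0,\eta/c_0)$-estimate. This proves rows 5 and 7. It also proves rows 2, 3 and 8 when $\eta\ge c'/n$, for any fixed $c'>0$, because then $\Lambda=\Theta(1/\eta)$.

For $\eta<c'/n$, the same results give $\Omega(d)$ in rows 3 and 8. Row 3 then follows from row 2. For row 8, it remains to prove the bound $Q=\min\{m,\sqrt{m\Lambda},(n\Lambda)^{2/3}\}$.

### 5.2 Three designs

In each design, the target units are $g$ blocks $K(a,b)$ with $ab=T$. The core edge $u'_iv'_j$ has label $(i,j)$. Each source unit also has one edge of every label, and a task switches its two edges with the chosen label. The vertex $t$ is a non-core vertex of a target block, on a side of size $Lb'$.

**Design I.** There are $g$ source blocks $K(a,b)$, labelled in the same way. The source $s$ is a non-core vertex on the $b$-side of one of them. Split the $T$ labels into $k$ equal groups. Put $\theta_0=1/(Tb')$.

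**Design II.** Here $g=1$, and there is one source block $K(a,b)$. Each core vertex $v_j$ *owns* the $a$ labels on its edges. Split each owner's labels into $k$ equal groups. The source $s$ ranges over the owners. Put $\theta_0=1/(ab')$.

**Design III.** For $\ell\le a\le b$, tile $[a]\times[b]$ by $\ell\times\ell$ squares. The single source unit contains one block $K(\ell,\ell)$ per tile, with core edges labelled by that tile. Each core vertex $v_j$ of each source block owns its $\ell$ labels, which are split into $k$ equal groups. Again $s$ ranges over the owners. Put $\theta_0=1/(\ell b')$.

In all three designs, the graph stays simple, and the endpoints of an altered pair determine its label. Designs I and II are balanced. Design III is used only without $\mathsf S$.

**Lemma 7.** Consider the task containing $s$ and $t$. In Design I take all $k$ groups, and otherwise take the $k$ groups owned by $s$. Turning on one of their bits increases $\pi(s,t)$ by $\Theta(\theta_0)$. Moreover, $\mathbb E\pi(s,t)=O(k\theta_0)$.

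*Proof.* Use (4) with $x=\pi(\cdot,s)/d_s$. For large $L$, Lemma 6(b) makes both $y$-differences positive and of order $1/(Lb')$.

In Design I, Lemma 6(b) applied to $s$ makes both $x$-differences positive and of order $1/(L^2ab)$.

In the other designs, $s=v$. Lemma 6(a) gives $x_v-x_{v'}=\Theta(1/d_s)$ and $|x_u-x_{u'}|=O(1/(Ld_s))$. So the second product in (4) is positive and dominates the first. This proves the increment bound.

The expected number of traversals of a given edge out of $u$, by a walk from $s$, is $(\beta/\alpha)x_u$. The probability that the walk leaves its source block is therefore at most $\beta/\alpha$ times the sum of $x_u$ over that block's switched slots.

In Design I, there are at most $2gk$ such slots, and this probability is $O(gk/T)$.

Otherwise let $K(a_0,b_0)$ be the block of $s$. At most $gk$ switched slots are at $s$, where $x=O(1/a_0)$. At most $2b_0gk$ are elsewhere, where Lemma 6(a) gives $x=O(1/(a_0b_0))$. The leaving probability is thus $O(gk/a_0)$.

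By symmetry, at least $gb'$ targets have the same value of $\mathbb E\pi(s,t)$. Dividing the leaving probability by $gb'$ finishes the proof. ∎

### 5.3 Parameters

Suppose the group-size requirement allows every power of two $k\le k_{\max}$, where $k_{\max}\ge1$. Suppose also that
$$\theta_0=\Omega(\varepsilon^2\delta/c),\qquad k_{\max}\theta_0^2=\Omega(\eta^2/c).\tag{7}$$
Let $k$ be the largest power of two not exceeding $\min\{k_{\max},c/\varepsilon^2\}$. Then both $\eta$ and $\varepsilon k\theta_0$ are $O(\sqrt c\,\sqrt k\,\theta_0)$. By Lemma 7, condition (5) holds for small $c$.

Lemma 5 now gives $\Omega(T)$ queries in Design I. In Designs II and III, apply it to each owner and add the bounds. Different owners have disjoint label sets, so the total is again $\Omega(T)$.

Use the following parameters, with $b=T/a$.

| Row | Design | $a$ | Side of $t$ | $g$ | $\theta_0$ | $k_{\max}$ |
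|---|---|---|---|---|---|---|
| 1 | I | $\min\{n,T\}$ | $b$ | 1 | $\min\{1/T,n/T^2\}$ | $T$ |
| 4 | II, reversed | $\min\{n,T\}$ | $a$ | 1 | $1/T$ | $a$ |
| 6 | II | $T/n$ | $a$ | 1 | $(n/T)^2$ | $a$ |
| 9 | II | $\min\{d,\sqrt T\}$ | $b$ | 1 | $1/T$ | $a$ |
| 2 | I | $\min\{d,\sqrt T\}$ | $b$ | $n/b$ | $1/(Tb)$ | $1/(4n\theta_0)$ |
| 8 | III, $\ell=T/n$ | $\min\{d,\sqrt T\}$ | $b$ | $n/b$ | $n/(Tb)$ | $1/(4n\theta_0)$ |

"Reversed" means that $t$ is the input of the source problem. We estimate $\pi(t,s)=(a/b)\pi(s,t)$, and the listed $\theta_0$ includes this factor.

Take $n/a$ independent copies in row 4 and $n/b$ independent copies in row 9. All graphs then have $O(n)$ vertices and $O(m)$ edges. In the average-case rows, a constant fraction of inputs has the required form.

In rows 1, 4, 6 and 9, substituting $T\le cQ$ gives (7), using $\varepsilon^2\delta\ge\eta^2$. For example, row 9 has
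$$k_{\max}\theta_0^2=\min\{d/T^2,\ T^{-3/2}\}\ge\eta^2/c.$$

In rows 2 and 8, we have $Tb=\max\{T^2/d,T^{3/2}\}$. Consequently,
$$\Omega(c^2\min\{\Lambda,m\})\le1/\theta_0\le c\Lambda.$$
We are in the range $\eta<c'/n$, where
$$n/c'<\Lambda\le2\min\{1/(\varepsilon^2\delta),\ 1/(n\eta^2)\}.$$
The upper bounds in these two displays imply (7). For small $c'$ and large $d_0$, the lower bounds imply $k_{\max}\ge1$. Every group then has at least $4n/b=4g$ labels. In row 8 we also get $1\le\ell\le a$, since $\ell=1/(\theta_0b)$ and $b\le n$.

This completes rows 1–9.

## 6. Lower bounds for rows 10–14

Now $F=f(t)$ and $x=\Pi\phi$ with $\phi(v)=1/d_v$. Thus $0\le x\le1$, and $x\ge\alpha$ at every leaf. In an unswitched target block, symmetry gives $f(t)\le(a+b)/b$ for $t$ on the $b$-side.

### 6.1 Row 12

Set
$$M=\max\{n,T\},\qquad a=\min\{D,\sqrt M\},\qquad b=M/a.$$
Then $a\le b\le n/L$, by the choices of $c$ and $d_0$. Moreover,
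$$Tb=\max\{Tn/D,\ T^2/D,\ T\sqrt n,\ T^{3/2}\}.$$
The right side equals $n/\varepsilon^2$ when $T$ is replaced by $H$. Hence
$$\Omega(c^2\min\{m,n/\varepsilon^2\})\le Tb\le cn/\varepsilon^2.$$
It follows that $k=Tb/(4n)$ satisfies $1\le k\le c/\varepsilon^2$.

Use $g$ target blocks $K(a,b)$, with $g=1$ in the worst case and $g=n/b$ in the average case. Let $t$ be a non-core vertex on a $b$-side. Use one source block $K(a,b)$, with $n/a\le b$ leaves attached to each non-core vertex of its $a$-side.

Switches pair core edges in the same position, and so are balanced. Split the $M$ positions into $T$ equal bundles, and give each bundle one label. Split the labels into $k$ groups of size $4n/b\ge4g$.

Put $X=n/(LM)$. Every non-leaf vertex has $\phi\le1/(La)\le X/L$, and at most a fraction $X$ of its neighbors are leaves. By (6), $x=O(X)$ on all non-leaves. Applying (6) again gives $x=O(X/L)$ on the target blocks.

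Vertices carrying leaves have $x\ge\alpha\beta X/2$. Two applications of $x\ge\beta Px$ give $x=\Omega(X)$ on the source core. These constants are independent of $L$.

By (4) and Lemma 6(b), turning on a bit of the task containing $t$ increases $f(t)$ by
$$\Theta\Big(\frac MT\cdot\frac nM\cdot\frac1b\Big)=\Theta(1/k).$$
For $g=1$, this implies $f(t)=O(1)$. In the average case, at least $n$ targets are symmetric and $\sum_vf(v)=O(n)$, so $\mathbb Ef(t)=O(1)$.

Since $k\le c/\varepsilon^2$, condition (5) holds. Lemma 5 gives $\Omega(T)$.

### 6.2 Rows 10 and 11

A *double star of size $\Delta$* has two hubs, each of degree $L\Delta$. The hubs are joined by at most $\Delta$ parallel switchable edges. All their other neighbors are leaves. At a hub, $x\ge\alpha\beta/2$. On the target blocks, (6) gives $x=O(1/L)$.

Each star will belong to one label, and that label will switch all of the star's hub-to-hub edges. Before this happens, the star is a separate component, so $y=0$ on it. By (4), turning on the label increases $f(t)$ by
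$$\Theta\Big(\sum_{\text{its target edges }u'v'}(y_{u'}+y_{v'})\Big).\tag{8}$$

To obtain the actual input graph, delete all unswitched stars, pad to a fixed number of vertices, and name the vertices uniformly at random. This does not change $f(t)$.

Without $\mathsf J$, the algorithm never sees a deleted star. We can simulate its run on the graph before deletion by assigning a fresh random name to each newly seen vertex. Hence Lemma 5 still applies, and only switched stars count toward the size of the input.

**Row 10.** Use one target block with $a=D$ and $b=m/D$. Let $t$ be a non-core vertex on its $b$-side. In the average case there are $\Theta(n)$ such vertices.

Give each core edge its own double star of size 1. Split the $m$ core edges into $T$ equal bundles, one per label. Split the labels into $k=T/D$ groups. Then $1\le k\le c/\varepsilon^2$.

At most $km/T=b\le n$ stars are switched, so the size bounds hold. By (8), each bit increases $f(t)$ by $\Theta(m/(Tb))=\Theta(1/k)$. Thus $f(t)=O(1)$ and (5) holds. The cost is $\Omega(T)$.

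**Row 11.** First suppose $Q>D^2$, which can happen only in the average case. Then
$$n/\varepsilon^2\ge Q^2/d\ge Q^{3/2}.$$
We also have $\sqrt n/\varepsilon^2\ge Q$. If $d\le\sqrt n$, this follows from $Q\le d/\varepsilon^2$. Otherwise it follows from the display and $Q>n$. Hence $H\ge Q$, and row 12 gives the bound.

Now suppose $Q\le D^2$. Our constants ensure $D\le T\le D^2$. Put
$$\ell=D^2/T,\qquad k=\min\{T,n\}/D.$$
The single target unit consists of $q$ blocks $K(D,D)$, where $q=1$ in the worst case and $q=k$ in the average case.

Partition the $D^2$ core positions into $T$ matchings of size $\ell$. Each matching defines one label, used in all $q$ blocks. Give that label a double star of size $D$ with $q\ell\le D$ hub-to-hub edges. Split the labels into $k$ groups.

The switches are balanced. They create no parallel edges, because each label is a matching. Including its switched stars, the construction has $O(kD)$ vertices and $O(qD^2+kD)$ edges. In the average case, take $n/(kD)$ independent copies.

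Let $t$ be a non-core block vertex. By (8), each bit in its copy increases $f(t)$ by $\Omega(\ell/D)=\Omega(D/T)$.

In the worst case, the increase is also $O(D/T)$, so $f(t)=O(1+kD/T)=O(1)$. In the average case, a constant fraction of each copy consists of symmetric targets, so $\mathbb Ef(t)=O(1)$. Finally,
$$\sqrt k\,\frac DT=\min\Big\{\sqrt{D/T},\ \frac{\sqrt{nD}}T\Big\}\ge\frac\varepsilon{\sqrt c}.$$
Condition (5) holds, and the cost is $\Omega(T)$.

### 6.3 Rows 13 and 14

Row 12 already gives $\Omega(\min\{m,H\})$. It remains to prove the additive terms for the models $\{\mathsf J,\mathsf A\}$ and $\{\mathsf J,\mathsf S\}$.

**Row 13.** Let $a$ be the largest power of two not exceeding $\min\{n,c\sqrt m/\varepsilon\}$. Then $a\ge\sqrt m$. Put $b=m/a$ and $k=a/b$, so that $1\le k\le c^2/\varepsilon^2$.

Use one target block $K(a,b)$. This time, let $t$ be a core vertex on the $b$-side. Its $a$ core edges $u't$ receive distinct labels, split into $k$ groups of size $b$. The source unit depends on the model.

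- For $\{\mathsf J,\mathsf A\}$, use one double star of size 1 per label. No star is deleted.
- For $\{\mathsf J,\mathsf S\}$, use a complete bipartite graph between hubs $u_1,\dots,u_k$ and vertices $v_1,\dots,v_b$. The edges at $u_i$ carry the labels of group $i$. Attach $(L-1)b$ leaves to each hub, and join every $v_j$ to a common set of $La-k$ new vertices.

In the second construction, all switches are balanced. Each hub is switched at most once, so the graph stays simple. In both constructions, each available query touches at most one label, and there are $O(a)$ vertices and $O(ab)$ edges.

Apply (4) with $v'=t$. As in §6.2, $x_u\ge\alpha\beta/2$ and $x_{u'}=O(1/L)$. Lemma 6(a) gives $y_t\ge\alpha$ and $y=O(1/L)$ elsewhere. Thus the first product in (4) is $\Theta(1)$, while the second has absolute value $O(1/L)$.

Every switch therefore increases $f(t)$ by $\Theta(1)$. Since the unswitched value is at most $k+1$, we have $f(t)=O(k)$. Condition (5) follows from $k\le c^2/\varepsilon^2$. The cost is
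$$\Omega(kb)=\Omega(\min\{n,\sqrt m/\varepsilon\}).$$

**Row 14.** Use the same source unit with $a=b=d$ and $k=1$, together with $n/d$ target blocks. Perform no switches.

Each of the $n$ core vertices $t$ on a $b$-side has $f(t)=1$. For each such $t$, there are $d$ single switches, each of which raises $f(t)$ to $1+\Omega(1)$. Every query touches at most one of their labels.

Couple the runs on the unswitched graph and on one switched graph by using the same randomness. Their outputs agree unless the unswitched run touches that label. For small $\varepsilon_0$, no output is correct for both graphs. Each label is therefore touched with probability at least $0.8$, and the expected cost on the unswitched graph is at least $0.8d$.

This completes the proof of the theorem. ∎
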